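\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\nn}[1]{\|#1\|_{*}}

\title[Zakharov--Kuznetsov equation in cylinders]{The Zakharov--Kuznetsov equation in three-dimensional cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the Cauchy problem in the energy space for the Zakharov--Kuznetsov equation on $\R\times M$, where $M$ is any smooth compact surface, with or without boundary. Weak solutions of finite energy are unique and define a continuous global flow. No weight along the axis is needed. In a circular cylinder this flow is not twice differentiable, so it cannot be obtained by Picard iteration. The proof rests on trilinear estimates for the linear group on short time intervals.
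\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{ZK}
\partial_tu+\partial_x\Delta u+\partial_x(u^2)=0,\qquad u(0)=u_0,
\end{equation}
was derived by Zakharov and Kuznetsov \cite{ZK} for ion-acoustic waves in a plasma magnetized along the $x$ axis. On $\R^3$ its Cauchy problem is well understood. After the works of Linares--Saut \cite{LS}, Ribaud--Vento \cite{RV} and Molinet--Pilod \cite{MP}, Herr and Kinoshita \cite{HK} reached local wellposedness in $H^s$ for $s>-1/2$, and global wellposedness in $L^2$. On the two-dimensional cylinder $\R\times\mathbb T$, studied in \cite{LPS}, global wellposedness in the energy space was obtained in \cite{MP}.

Less is known in a three-dimensional cylinder $\R\times\Omega$, where $\Omega$ is a bounded plane domain. Faminskii \cite{F1} constructed global weak solutions under the Dirichlet condition. He proved uniqueness in weighted classes, which require essentially $(1+x_+)^{3/4}u_0\in H^1$; see also \cite{F2} for half-cylinders and \cite{STW} for boxes. Such a weight makes the solution smoother than its data, and this gain is not available for general data of finite energy. The methods used on $\R^3$ do not apply either, since they need the Fourier transform and the dispersion in the transverse variables. To our knowledge, uniqueness and wellposedness in the energy space have remained open.

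In this paper we settle this question for every smooth cross-section. Let $M$ be a smooth compact Riemannian surface with smooth, possibly empty, boundary, and set $\Sigma=\R_x\times M_y$. We equip $\Delta=\partial_x^2+\Delta_M$ with the Dirichlet or the Neumann condition, and denote by $H^s$ the scale of Sobolev spaces generated by $1-\Delta$. A \emph{weak solution} on an interval $I$ is a real-valued $u\in L^\infty_{\rm loc}(I,H^1)$ which satisfies the equation in $\mathcal D'(I,H^{-2})$. In the Dirichlet case, this simply means a distribution solution in $L^\infty_{\rm loc}(I,H^1_0(\Sigma))$. Weak solutions are weakly continuous in $H^1$ and satisfy Duhamel's formula. We set
$$
E(u)=\int_\Sigma\frac12|\nabla u|^2-\frac13u^3,\qquad
\|f\|_Z=\big\|\max(1,|D_x|)^{-1/2}f\big\|_{L^2(\Sigma)}.
$$

\begin{theorem}\label{main}
For every real-valued $u_0\in H^1$, problem \eqref{ZK} has a global solution $u\in C(\R,H^1)$, with constant $L^2$ norm and constant energy $E$. It is the only weak solution on any interval containing $0$. The map $u_0\mapsto u$ is continuous from $H^1$ to $C([-T,T],H^1)$ for every $T$. If $u_0,\tilde u_0$ have $H^1$ norms at most $R$, then
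\begin{equation}\label{lip}
\|u(t)-\tilde u(t)\|_Z\le 2e^{C(R)|t|}\|u_0-\tilde u_0\|_Z .
\end{equation}
\end{theorem}

Estimate \eqref{lip} also propagates regularity.

\begin{corollary}\label{strong}
If in addition $\partial_x\Delta u_0\in Z$, then $\partial_tu$ and $\partial_x\Delta u$ belong to $L^\infty_{\rm loc}(\R,Z)$, and their norms grow at most exponentially.
\end{corollary}

In contrast with the results of \cite{HK} and \cite{MP}, Theorem \ref{main} is out of reach of the usual contraction argument, which would give an analytic flow. The obstruction comes from whispering gallery modes.

\begin{theorem}\label{disc}
Let $M$ be the unit disc with the Dirichlet condition, and let $t\neq0$. The map $u_0\mapsto u(t)$, from $H^1$ to $H^1$, is not twice differentiable at the origin.
\end{theorem}

Theorem \ref{main} is deduced from bounds on $\iint u_1u_2u_3$ for linear waves $u_j$, stated in Theorem \ref{tri} below. Let us describe their origin. A mode with longitudinal frequency $\xi$ and transverse eigenvalue $\lambda^2$ has time frequency $\omega=\xi^3+\xi\lambda^2$, and moves along the axis with \emph{speed} $v=3\xi^2+\lambda^2$. If $\xi_1+\xi_2+\xi_3=0$, then
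\begin{equation}\label{res}
\omega_1+\omega_2+\omega_3=\xi_2(v_2-v_1)+\xi_3(v_3-v_1)-6\xi_1\xi_2\xi_3,
\end{equation}
whatever the $\lambda_j$ are. Thus three waves either have different speeds, or are nonresonant, or one of them has a very small $\xi$. We combine this alternative with the spectral cluster estimates of Smith and Sogge \cite{SS}. It follows that, at frequency $N$, a weak solution behaves like a linear wave during a time $N^{-2/17}$. Adding up these intervals costs a factor $N^{1/17}$. On the other hand, the flux of the $Z$ norm of a difference of solutions enjoys a cancellation. Together with dispersion in $M$ at distances less than $N^{-1/2}$, this yields a gain of almost $N^{-1/16}$, which is enough.

Several of our tools come from earlier work. Time intervals depending on the frequency were used in \cite{BGT1}, \cite{KT}, \cite{IKT}, and for the periodic Zakharov--Kuznetsov equation in \cite{KS}. Unconditional uniqueness by energy estimates which exploit resonance relations goes back to \cite{MV}, and a norm of order $-1/2$ was used for the linearized Benjamin--Ono equation in \cite{IT}. The passage from products of eigenfunctions to multilinear space-time estimates appears in \cite{BGT2} and, in trilinear form for a quadratic nonlinearity, in \cite{GP}. The proof of Theorem \ref{disc} follows the scheme of \cite{MST}.

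In Section 2 we state the trilinear estimates and derive the above results. The estimates are proved in Section 3. We do not know whether Theorem \ref{main} extends to Lipschitz cross-sections.

\section{From trilinear estimates to wellposedness}

\subsection{Notation and statement of the estimates}

Let $(e_k)$ be a real orthonormal basis of $L^2(M)$ with $-\Delta_Me_k=\lambda_k^2e_k$. Expanding in this basis and taking the Fourier transform in $x$, we regard functions of $(\xi,\lambda)$ as operators on $L^2(\Sigma)$. Conditions on $\xi$, $\lambda$ or $v$ imposed on a function refer to its support in this representation. We write $\|\cdot\|$ for the norm of $L^2(\Sigma)$, and $S(t)=e^{it\omega}$ for the linear group. For $N,A\in\{1,2,4,\dots\}$ we set
$$
P_N=\mathbf 1_{N\le(1+\xi^2+\lambda^2)^{1/2}<2N},\qquad
Q_1=\mathbf 1_{|\xi|<2},\qquad Q_A=\mathbf 1_{A\le|\xi|<2A}\quad(A\ge2),
$$
and $u_{N,A}=P_NQ_Au$. This piece vanishes unless $A\le N$. Agmon's inequality $\|g\|_{L^\infty(M)}^2\lesssim\|g\|_{L^2(M)}\|g\|_{H^2(M)}$ gives
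\begin{equation}\label{bern}
\|g\|_{L^\infty(M)}\lesssim N\|g\|_{L^2(M)}\quad\text{if }\lambda\le2N,
\qquad\|P_Nf\|_{L^\infty(\Sigma)}\lesssim N^{3/2}\|f\|.
\end{equation}

For a bounded interval $J$ we put
$$
\T=\T_J(u_1,u_2,u_3)=\int_J\int_\Sigma u_1u_2u_3 .
$$
Whenever $u_j=P_{N_j}Q_{A_j}u_j$ for $j=1,2,3$, we use the notation
$$
N=\max_jN_j,\qquad K=\min_jN_j,\qquad B=\max_jA_j,\qquad A=\min_jA_j .
$$
Since $\xi_1+\xi_2+\xi_3=0$ in the integral, $\T$ vanishes unless two of the $A_j$ are at least $B/2$. The letter $\e$ denotes an arbitrarily small positive number. For a given $N$ there are $O(N^\e)$ choices of the six indices $N_j,A_j$.

\begin{definition}
A step wave on $J$ is a finite sum $u(t)=\sum_k\mathbf 1_{J_k}(t)S(t)f_k$, where the $J_k$ are disjoint subintervals of $J$. For such a representation we set $\nn{u}=(\sum_k\|f_k\|^2)^{1/2}$.
\end{definition}

Normalized step waves are the atoms of the space $U^2$ of \cite{HHK}.

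\begin{theorem}\label{tri}
Let $|J|\le T\le1$, and let $u_j=P_{N_j}Q_{A_j}u_j$ be step waves on $J$ with $\nn{u_j}\le1$. Then
\begin{align}
|\T|&\lesssim N^{\e}\,T^{1/2}K/N&&\text{if }K\le N/8,\label{T1}\\
B\,|\T|&\lesssim N^{1+\e}\,T^{1/2}\big(1+N^{1/12}T^{1/4}\big),\label{T2}\\
(AB)^{1/2}|\T|&\lesssim (K+B)\,N^{-1/16+\e}\,T^{1/2}&&\text{if }T\ge1/N.\label{T3}
\end{align}
\end{theorem}

We admit this theorem until Section 3. To apply it to solutions, we define, for $u\in C(J,L^2)$,
$$
d_{[s,t]}u=S(-t)u(t)-S(-s)u(s),\qquad
[u]_J=\sup_{J'\subset J}\frac{\|d_{J'}u\|}{|J'|^{1/2}},
$$
$$
\|u\|_J=\sup_{t\in J}\|u(t)\|+|J|^{1/2}[u]_J .
$$

\begin{lemma}\label{transfer}
Estimates \eqref{T1}--\eqref{T3} also hold for functions $u_j=P_{N_j}Q_{A_j}u_j$ with $\|u_j\|_J\le1$.
\end{lemma}

\begin{proof}
Divide $J$ into $2^n$ equal intervals. Let $u_j^{(n)}$ be the step wave on this partition which agrees with $u_j$ at the left endpoints. Then
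$$
\nn{u_j^{(0)}}\le1,\qquad\nn{u_j^{(n)}-u_j^{(n-1)}}\le1,\qquad
\|u_j-u_j^{(n)}\|_{L^\infty(J,L^2)}\le2^{-n/2}.
$$
Take $2^n=N^{10}$. By telescoping, $\T_J(u_1^{(n)},u_2^{(n)},u_3^{(n)})$ is a sum of $(n+1)^3\lesssim N^\e$ terms to which Theorem \ref{tri} applies. By \eqref{bern}, it differs from $\T_J(u_1,u_2,u_3)$ by $O(TN^{-7/2})$, which is acceptable in all three estimates.
\end{proof}

\subsection{Time regularity of weak solutions}

In this subsection and the next one, $u$ and $\tilde u$ are weak solutions on $I=[0,t_0]$, $t_0\le1$, with norms at most $R$ in $L^\infty(I,H^1)$. Constants may depend on $R$ but not on $t_0$. We fix
$$
\kappa=\frac1{17},\qquad\delta=\frac1{500},\qquad\text{so that}\qquad
\frac1{12}-\frac\kappa2=\kappa-\frac1{204}<\kappa-2\delta .
$$
Both pairs $(z,w)=(u,u)$ and $(z,w)=(u+\tilde u,u-\tilde u)$ satisfy
\begin{equation}\label{lin}
\partial_tw+\partial_x\Delta w+\partial_x(zw)=0 .
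\end{equation}
By Duhamel's formula and duality, for $J\subset I$,
\begin{equation}\label{incr}
\|d_Jw_{N_3,A_3}\|\le2A_3\sup_\varphi\sum_{N_1,A_1,N_2,A_2}
\big|\T_J\big(z_{N_1,A_1},w_{N_2,A_2},S(\cdot)\varphi\big)\big|,
\end{equation}
where $\varphi=P_{N_3}Q_{A_3}\varphi$ and $\|\varphi\|\le1$. Here and below, dyadic expansions are justified by the embedding $H^1\subset L^2\cap L^6$ and dominated convergence in time.

\begin{lemma}\label{regu}
For every $N$ we have $[P_Nu]_I\lesssim N^{\kappa-1}$.
\end{lemma}

\begin{proof}
Let $\mathcal H(\beta)$ be the assertion that $[P_Nu]_I\lesssim N^{\beta-1}$ for all $N$. Since $u^2\in L^\infty(I,L^2)$,
$$
\|d_JP_Nu\|\lesssim\min(N^{-1},N|J|)\le|J|^{1/2},
$$
so $\mathcal H(1)$ holds. It suffices to show that $\mathcal H(\beta)$, for $\kappa<\beta\le1$, implies $\mathcal H(\beta')$ with $\beta'=\max(\kappa,\beta-\delta)$.

Fix $N_3$. If $|J|\ge N_3^{-2\beta'}$, then $\|d_JP_{N_3}u\|\lesssim N_3^{-1}\le|J|^{1/2}N_3^{\beta'-1}$. Suppose that $|J|\le N_3^{-2\beta'}$, and set $m_j=\min(N_j,N_3)$. By $\mathcal H(\beta)$,
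$$
\|u_{N_j,A_j}\|_J\lesssim N_j^{-1}\big(1+N_3^{-\beta'}N_j^\beta\big)\lesssim N_3^\delta/m_j,\qquad j=1,2 .
$$
We use \eqref{incr} with $z=w=u$, and Lemma \ref{transfer} with $T=|J|$. By symmetry we may assume $N_1\le N_2$. Then $K=m_1$, and $A_3\le2m_2$ in the nonzero terms.

By \eqref{T1}, a term with $K\le N/8$ contributes at most a constant times
$$
m_2\cdot N^\e|J|^{1/2}\frac{m_1}N\cdot\frac{N_3^{2\delta}}{m_1m_2}=|J|^{1/2}N_3^{2\delta}N^{\e-1}.
$$
If $K>N/8$, all the $N_j$ are comparable. Since $|J|\le N_3^{-2\kappa}$, estimate \eqref{T2} bounds the contribution of such a term by
$$
|J|^{1/2}N_3^{2\delta+\e+\frac1{12}-\frac\kappa2-1}.
$$
We sum over all indices, including $A_3$, and recall that $N\ge N_3$. For small $\e$ we obtain $\|d_JP_{N_3}u\|\lesssim|J|^{1/2}N_3^{\kappa-1}$. This proves $\mathcal H(\beta')$.
\end{proof}

From now on $z=u+\tilde u$, $w=u-\tilde u$ and $W=\sup_I\|w(t)\|_Z$. Note that $\|w_{N,A}(t)\|\lesssim A^{1/2}W$.

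\begin{lemma}\label{regw}
For all $N,A$ we have $[w_{N,A}]_I\lesssim N^\kappa A^{1/2}W$.
\end{lemma}

\begin{proof}
The quantity $X=\sup_{N,A}N^{-\kappa}A^{-1/2}[w_{N,A}]_I$ is finite by Lemma \ref{regu}. Fix $N_3,A_3$, and let $|J|\le N_3^{-2\kappa}$. In each term of \eqref{incr},
$$
\|z_{N_1,A_1}\|_J\lesssim N_1^{-1}(N/N_3)^\kappa,\qquad
\|w_{N_2,A_2}\|_J\lesssim A_2^{1/2}(N/N_3)^\kappa(W+X).
$$
We estimate the contribution of this term to $|J|^{-1/2}A_3^{-1/2}\|d_Jw_{N_3,A_3}\|$. If $K\le N/8$, we use \eqref{T1} together with $K\le N_1$ and $A_2A_3\le NN_3$. This gives $N^\e(N_3/N)^{1/2-2\kappa}(W+X)$. If $K>N/8$, we use \eqref{T2} and $A_2A_3\le B^2$, which gives $N_3^{\e+1/12-\kappa/2}(W+X)$.

For $|J|\ge N_3^{-2\kappa}$ we simply use $\|d_Jw_{N_3,A_3}\|\lesssim A_3^{1/2}W$. Altogether,
\begin{equation}\label{absorb}
N_3^{-\kappa}A_3^{-1/2}[w_{N_3,A_3}]_I\le CW+CN_3^{-\delta}(W+X).
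\end{equation}
Moreover, for $\varphi$ as in \eqref{incr}, estimate \eqref{bern} yields
$$
\Big|\int_\Sigma zw\varphi\Big|\lesssim\|w\|_Z\big(\|z\varphi\|+\|\partial_x(z\varphi)\|\big)\lesssim N_3^{5/2}W,
$$
so that $[w_{N_3,A_3}]_I\lesssim N_3^{7/2}W$. We use \eqref{absorb} when $CN_3^{-\delta}\le1/2$, and the last bound otherwise. Hence $X\le C'W+X/2$.
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{stab}
If $t_0$ is small enough in terms of $R$, then $W\le2\|w(0)\|_Z$.
\end{proposition}

\begin{proof}
Let $H$ be the operator with symbol $i\xi/\max(1,|\xi|)$. The function $S(-t)w(t)$ is bounded in $H^1$ and Lipschitz in $H^{-1}$. We may therefore differentiate its squared $Z$ norm, and \eqref{lin} gives
$$
\|w(t)\|_Z^2-\|w(0)\|_Z^2=2\int_0^t\int_\Sigma z\,w\,Hw=\sum\mathcal E .
$$
The sum runs over the six indices $N_j,A_j$, and
$$
\mathcal E=\T_{[0,t]}(z_{N_1,A_1},Hw_{N_2,A_2},w_{N_3,A_3})
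+\T_{[0,t]}(z_{N_1,A_1},w_{N_2,A_2},Hw_{N_3,A_3}).
$$

Suppose that $4A_1\le\max(A_2,A_3)$. Then $\xi_1+\xi_2+\xi_3=0$ forces $\xi_2$ and $\xi_3$ to have opposite signs and modulus at least $2$. The two symbols of $H$ cancel, and $\mathcal E=0$. In all other terms $2A_1\ge B$, whence
$$
A_2A_3\lesssim AB,\qquad K+B\lesssim N_1 .
$$
For such a term, divide $[0,t]$ into $O(N^{2\kappa})$ intervals $J$ of length at most $T=N^{-2\kappa}$. By Lemmas \ref{regu} and \ref{regw},
$$
\|z_{N_1,A_1}\|_J\lesssim N_1^{-1},\qquad
\|Hw_{N_j,A_j}\|_J\le\|w_{N_j,A_j}\|_J\lesssim A_j^{1/2}W .
$$
Applying \eqref{T3} on each interval, we find
$$
|\mathcal E|\lesssim N^{2\kappa}N^{-1/16+\e}N^{-\kappa}W^2=N^{-1/272+\e}W^2 .
$$
We also have $|\mathcal E|\lesssim t_0N^{5/2}W^2$ by \eqref{bern}. Consequently
$$
W^2\le\|w(0)\|_Z^2+CW^2\sum_NN^{2\e}\min\big(N^{-1/272},t_0N^{5/2}\big).
$$
For small $\e$ the series converges, and it tends to $0$ with $t_0$.
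\end{proof}

The equation is invariant under time translations and under $(t,x)\mapsto(-t,-x)$. Iterating Proposition \ref{stab}, we obtain the uniqueness of weak solutions in both time directions. We also obtain \eqref{lip} for solutions which stay bounded in $H^1$.

\subsection{Conservation laws and the global flow}

\begin{proof}[Proof of Theorem \ref{main}]
Every weak solution has constant $L^2$ norm. Indeed, differentiating as above, we get $\frac d{dt}\|u\|^2=2\int u^2\partial_xu=0$. Hence weak solutions are continuous in $L^2$ and, by interpolation, in $L^3$.

Let $\Pi_n=\sum_{N\le2^n}P_N$. The problem
$$
\partial_tu_n+\partial_x\Delta u_n+\Pi_n\partial_x(u_n^2)=0,\qquad u_n(0)=\Pi_nu_0,
$$
is an ordinary differential equation in $\Pi_nL^2$, and it preserves $\|u_n\|$ and $E(u_n)$. By the inequality $\|f\|_{L^3}^3\lesssim\|f\|^{3/2}\|f\|_{H^1}^{3/2}$, the $u_n$ are global and bounded in $H^1$ in terms of $\|u_0\|_{H^1}$. They are also uniformly Lipschitz in $H^{-2}$. Along a subsequence, $u_n(t)$ thus converges weakly in $H^1$ to some $u(t)$, for every $t$. By Rellich's theorem on bounded sets, $u_n(t)^2$ converges weakly to $u(t)^2$ in $L^2$. So $u$ is a global weak solution, bounded in $H^1$. Its uniqueness and \eqref{lip} were proved above.

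Since $\|u_n(t)\|\to\|u_0\|=\|u(t)\|$, the convergence is strong in $L^2$ and in $L^3$. Therefore $E(u(t))\le E(u_0)$. By uniqueness, the same construction started at time $t$ produces the same solution, which gives the reverse inequality. So $E(u)$ is constant and $\|u(t)\|_{H^1}$ is continuous. With weak continuity, this yields $u\in C(\R,H^1)$.

Finally, let $u_0^n\to u_0$ in $H^1$, let $u^n$ be the corresponding solutions, and let $t_n\to t$. By \eqref{lip}, $u^n(t_n)\to u(t)$ in $Z$, hence weakly in $H^1$. Conservation of the $L^2$ norm gives strong convergence in $L^2$ and $L^3$. Conservation of $E$ then gives strong convergence in $H^1$. This proves the continuity of the flow.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strong}]
The three-dimensional Sobolev embedding $W^{1,3/2}\subset W^{1/2,2}$ implies $\|\partial_x(f^2)\|_Z\lesssim\|f\|_{H^1}^2$. By Duhamel's formula and the assumption on $u_0$, we get $\|u(h)-u_0\|_Z\lesssim|h|$. Estimate \eqref{lip}, applied to $u(\cdot+h)$ and $u$, bounds $\partial_tu$. The equation then bounds $\partial_x\Delta u$.
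\end{proof}

\subsection{The circular cylinder}

\begin{proof}[Proof of Theorem \ref{disc}]
Set
$$
D(f,g)=\int_0^tS(t-s)\,\partial_x\big(S(s)f\cdot S(s)g\big)\,ds .
$$
Let $u^\mu$ be the solution with data $\mu f$, where $f\in H^1$ is real and $\mu\to0^+$. The difference $u^\mu(s)-\mu S(s)f$ is $O(\mu)$ in $H^1$ by the conservation laws, and $O(\mu^2)$ in $H^{-1}$ by Duhamel's formula. It is thus $O(\mu^{5/4})$ in $H^{1/2}\subset L^3$, and
$$
u^\mu(t)=\mu S(t)f-\mu^2D(f,f)+o(\mu^2)\quad\text{in }H^{-1}.
$$
If the flow were twice differentiable at $0$, polarization would give
\begin{equation}\label{false}
\|D(f,g)\|_{H^1}\lesssim\|f\|_{H^1}\|g\|_{H^1}
\end{equation}
for real, hence for complex, $f$ and $g$.

Let $j_n$ be the first positive zero of the Bessel function $J_n$. The function
$$
\phi_n=\pi^{-1/2}|J_n'(j_n)|^{-1}J_n(j_nr)e^{in\theta}
$$
is a normalized eigenfunction with $\lambda=j_n$, and its radial part is nonnegative. We use the classical asymptotics \cite[\S10.19, \S10.21]{DLMF}
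$$
n^{1/3}J_n(n+sn^{1/3})\to2^{1/3}{\rm Ai}(-2^{1/3}s)\quad\text{locally uniformly in }s,
$$
$$
j_n=n+s_0n^{1/3}+o(1),\qquad|J_n'(j_n)|\asymp n^{-2/3},
$$
where $-2^{1/3}s_0$ is the largest zero of ${\rm Ai}$. They show that $|\phi_n|,|\phi_{2n}|\gtrsim n^{1/3}$ for $n^{-2/3}\le1-r\le2n^{-2/3}$. Hence
$$
\gamma_n=\int_M\phi_{2n}\,\overline{\phi_n}^{\,2}\gtrsim n^{1/3}.
$$

Define $\xi_0\asymp n$ by $3\xi_0^2=j_{2n}^2-j_n^2$, and let $\sigma=cn^{-1/2}$. Choose $f,g$ with Fourier transforms in $x$ equal to $\mathbf 1_{[0,\sigma]}(\xi)\phi_{2n}$ and $\mathbf 1_{[\xi_0,\xi_0+\sigma]}(\xi)\overline{\phi_n}$. In the component of $D(f,g)$ along $\phi_n$, the phase of the time integral is $s\Phi$, where
\begin{align*}
\Phi&=\omega(\xi_1,j_{2n})+\omega(\xi_2,j_n)-\omega(\xi_1+\xi_2,j_n)\\
&=3\xi_1\big(\xi_0^2-\xi_2(\xi_1+\xi_2)\big)=O(c^2).
\end{align*}
Fix $c$ so that $|t\Phi|\le1$. There is then no cancellation, and $\|D(f,g)\|_{H^1}\gtrsim|t|n^2\gamma_n\sigma^{3/2}$. On the other hand, $\|f\|_{H^1}\|g\|_{H^1}\lesssim n^2\sigma$. The ratio is bounded below by a multiple of $n^{1/12}$, which contradicts \eqref{false}.
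\end{proof}

\section{Trilinear estimates}

It remains to prove Theorem \ref{tri}. For a function $u(t,x,y)$ we write
$$
|u|_M(t,x)=\|u(t,x,\cdot)\|_{L^2(M)} .
$$
Step waves are extended by zero to all times. If $u$ is a step wave on $J$ and $|J|\le T$, then clearly
\begin{equation}\label{triv}
\|u\|_{L^\infty_tL^2(\Sigma)}\le\nn u,\qquad\|u\|_{L^2(\R\times\Sigma)}\le T^{1/2}\nn u .
\end{equation}

\subsection{Spectral clusters and longitudinal estimates}

We need the following theorem: if $g\in L^2(M)$ has its frequencies $\lambda$ in $[b,b+1]$, then
\begin{equation}\label{SS}
\|g\|_{L^8(M)}\lesssim(1+b)^{1/4}\|g\|_{L^2(M)} .
\end{equation}
It is due to Sogge \cite{So} for closed surfaces, and to Smith and Sogge \cite{SS} for surfaces with boundary, under either boundary condition.

\begin{lemma}\label{cluster}
Let $g\in L^2(M)$ be such that $\lambda\le2N$ and $\lambda^2$ stays in an interval of length $V$. Then
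$$
\|g\|_{L^4(M)}^2\lesssim\Gamma(V)\|g\|_{L^2(M)}^2,\qquad\text{where }\Gamma(V)=N^{1/3}+V^{1/2}.
$$
\end{lemma}

\begin{proof}
Normalize $g$ in $L^2$. Its frequencies lie in an interval $[b-\ell,b]$ with $0\le\ell\le b\le2N$ and $b\ell\le V$. By \eqref{SS} and the Cauchy--Schwarz inequality, $\|g\|_{L^8}\lesssim(1+b)^{1/4}(1+\ell)^{1/2}$. By H\"older's inequality,
$$
\|g\|_{L^4}^2\le\|g\|_{L^8}^{4/3}\lesssim(1+b)^{1/3}(1+\ell)^{2/3}\lesssim N^{1/3}+(b\ell)^{1/3}\ell^{1/3}.
$$
We conclude since $\ell^2\le b\ell\le V$.
\end{proof}

Fix a Schwartz function $\psi$ on $\R$ with $\int\psi=1$ and $\hat\psi$ supported in $[-1,1]$. Given $\Lambda>0$ and a step wave $u$, set
$$
u^\flat(t)=\int_\R\Lambda\psi(\Lambda h)\,S(h)u(t-h)\,dh,\qquad u^\sharp=u-u^\flat .
$$
The time frequencies of $u^\flat$ lie within $\Lambda$ of $\omega(\xi,\lambda)$. Moreover $u^\flat$ is an average of step waves on translates of $J$, with the same $f_k$ as $u$. In particular it satisfies \eqref{triv} up to a constant.

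\begin{lemma}\label{long}
For every step wave $u$,
\begin{equation}\label{mod}
\|u^\sharp\|_{L^2(\R\times\Sigma)}\lesssim\Lambda^{-1/2}\nn u .
\end{equation}
If the speeds of two step waves $u_1,u_2$ lie in sets at distance at least $V$, then
\begin{equation}\label{bil}
\big\||u_1|_M|u_2|_M\big\|_{L^2_{t,x}}\lesssim V^{-1/2}\nn{u_1}\nn{u_2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $F(t)=S(-t)u(t)=\sum\mathbf 1_{J_k}(t)f_k$ satisfies $\|F-F(\cdot-h)\|_{L^2}\le2|h|^{1/2}\nn u$. Indeed, at most a length $|h|$ of each $J_k$ leaves $J_k$ under translation by $\pm h$. This gives \eqref{mod}.

The square of the left side of \eqref{bil} is a sum over pairs of steps and pairs of eigenfunctions. It is therefore enough to treat two scalar waves $e^{it\omega(D_x,\lambda_1)}g_1$ and $e^{it\omega(D_x,\lambda_2)}g_2$ on $\R_t\times\R_x$. Consider the map
$$
(\xi_1,\xi_2)\mapsto\big(\xi_1+\xi_2,\ \omega(\xi_1,\lambda_1)+\omega(\xi_2,\lambda_2)\big).
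$$
On the product of the Fourier supports, its Jacobian has modulus $|v_1-v_2|\ge V$. It is at most two-to-one there, because for fixed $\xi_1+\xi_2$ its second component is a nonconstant polynomial of degree at most two in $\xi_1$. A change of variables and Plancherel's theorem finish the proof.
\end{proof}

\subsection{A gain from transverse dispersion}

By \eqref{bern}, the $L^2_{t,x}L^\infty_y$ norm of a normalized wave of frequency $N$ is $O(NT^{1/2})$. We improve this bound when $|\xi|$ is large. We begin with the group $S_0(t)=e^{-t\partial_x\Delta}$ on $\R_x\times\R^2_y$, and denote by $\eta$ the variable dual to $y$.

\begin{lemma}\label{flat}
Let $1\le B\le L$, and let $\hat f$ be supported in $\{B/2\le|\xi|\le2B,\ |\eta|\le L\}$. For every $\tau>0$,
$$
\|S_0(t)f\|_{L^2([0,\tau]\times\R,\,L^\infty(\R^2))}\lesssim LB^{-1/2}\tau^{1/3}\|f\|_{L^2(\R^3)}.
$$
\end{lemma}

\begin{proof}
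Let $\chi_1\in C_0^\infty(\R\setminus\{0\})$ and $\chi_2\in C_0^\infty(\R^2)$ be squares of real cutoff functions, such that $\chi_1(\xi/B)\chi_2(\eta/L)=1$ on the above set. Define
$$
k(t,x,y)=\int\chi_1(\xi/B)\chi_2(\eta/L)\,e^{i(x\xi+y\cdot\eta+t\xi^3+t\xi|\eta|^2)}\,d\xi\,d\eta .
$$
By the $TT^*$ argument and Young's inequality in $(t,x)$, it suffices to prove
\begin{equation}\label{ker}
\int_\R\sup_y|k(t,x,y)|\,dx\lesssim L^2B^{-1}|t|^{-1/3}.
\end{equation}

We first recall the dispersive estimate, as in \cite{LS}. The factor $\chi_2(\eta/L)$ acts as a convolution in $y$ with a kernel bounded in $L^1$. Removing it and integrating in $\eta$, we are left with
$$
\int\chi_1(\xi/B)\,\frac{i\pi}{t\xi}\,e^{i(x\xi+t\xi^3-|y|^2/(4t\xi))}\,d\xi .
$$
The third derivative of the phase is $6t+3|y|^2/(2t\xi^4)$, whose modulus is at least $6|t|$. Van der Corput's lemma gives $|k|\lesssim B^{-1}|t|^{-4/3}$. This takes care of the region $|x|\le CL^2|t|$ in \eqref{ker}.

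If $C$ is large and $|x|\ge CL^2|t|$, two integrations by parts in $\xi$ in the definition of $k$ give $|k|\lesssim BL^2(1+B|x|)^{-2}$. This region contributes at most a multiple of $L^2(1+BL^2|t|)^{-1}\le L^2(B^3|t|)^{-1/3}$.
\end{proof}

\begin{lemma}\label{mixed}
Let $1\le B\le N$ and $T\ge1/N$. Let $u$ be a step wave on an interval of length at most $T$, with $\lambda\le2N$ and $B/2\le|\xi|\le2B$. Then
$$
\|u\|_{L^2_{t,x}L^\infty(M)}\lesssim G\,T^{1/2}\nn u,\qquad\text{where }G=N^{5/4}B^{-1/3}.
$$
The same bound holds for $u^\flat$.
\end{lemma}

\begin{proof}
Let $\tau=B^{-1}N^{-3/2}\le T$. By summing squares, it is enough to consider $u=S(t)f$ with $\|f\|=1$ on $[0,\tau]$. We must bound its norm there by
$$
G\tau^{1/2}=NB^{-1/2}\tau^{1/3}.
$$

We freeze the metric at scale $h=cN^{-1/2}$, where $c$ is small and depends only on $M$. Choose cutoff functions $\chi_\alpha$ on $M$ such that the sets $\{\chi_\alpha=1\}$ cover $M$, the supports have diameter $O(h)$ and bounded overlap, and $|\nabla^j\chi_\alpha|\lesssim h^{-j}$ for $j\le2$. We take them of two kinds. Those of the first kind are supported in the interior, and for them we use geodesic normal coordinates. Those of the second kind are centered on $\partial M$. For them we use boundary normal coordinates, with $y_1$ the arclength on $\partial M$ and $y_2$ the distance to $\partial M$, and we require $\chi_\alpha$ to be independent of $y_2$ near $y_2=0$. In both cases, on the support of $\chi_\alpha$,
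$$
\Delta_M=\Delta_y+O(h)\nabla_y^2+O(1)\nabla_y,
$$
where $\Delta_y$ is the flat Laplacian.

Let $u_\alpha$ be the extension of $\chi_\alpha u$ to $y\in\R^2$ by zero and, for the second kind, by odd (Dirichlet) or even (Neumann) reflection. Since $\chi_\alpha u$ satisfies the boundary condition, $u_\alpha$ is of class $H^2$ in $y$, and
$$
\partial_tu_\alpha+\partial_x(\partial_x^2+\Delta_y)u_\alpha=F_\alpha ,
$$
where $F_\alpha$ is the extension of $\partial_x\big(\Delta_y(\chi_\alpha u)-\chi_\alpha\Delta_Mu\big)$. The localization in $\xi$ is unchanged. By elliptic regularity on $M$, we have at every time
\begin{gather*}
\sum_\alpha\|u_\alpha\|_{L^2}^2+N^{-4}\|\Delta_yu_\alpha\|_{L^2}^2\lesssim1,\\
\sum_\alpha\|F_\alpha\|_{L^2}^2\lesssim B^2\big(hN^2+h^{-1}N+h^{-2}\big)^2\lesssim\tau^{-2}.
\end{gather*}

Let $R_N$ be the projector on $|\eta|\le N$ and, for dyadic $L>N$, let $R_L$ be the projector on $L/2<|\eta|\le L$. For each $L\ge N$, divide $[0,\tau]$ into $(L/N)^2$ intervals $J'$ of length $\tau_L=\tau(N/L)^2$. On each of them, both sequences
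$$
\|R_Lu_\alpha(\inf J')\|_{L^2}\qquad\text{and}\qquad\|F_\alpha\|_{L^1(J',L^2)}
$$
are $O((N/L)^2)$ in $\ell^2_\alpha$. We apply Duhamel's formula and Lemma \ref{flat} on $J'$, and sum the squares over $J'$ and $\alpha$. This gives
\begin{align*}
\Big(\sum_\alpha\|R_Lu_\alpha\|_{L^2([0,\tau]\times\R,L^\infty)}^2\Big)^{1/2}
&\lesssim\frac LN\cdot LB^{-1/2}\tau_L^{1/3}\cdot\Big(\frac NL\Big)^2\\
&=NB^{-1/2}\tau^{1/3}\Big(\frac NL\Big)^{2/3}.
\end{align*}
It remains to sum over $L$ and to use $\|u\|_{L^\infty(M)}^2\le\sum_\alpha\|u_\alpha\|_{L^\infty(\R^2)}^2$. The statement about $u^\flat$ follows by averaging.
\end{proof}

\subsection{Decomposition according to the speeds}

We keep the notation $\Gamma$ and $G$ of Lemmas \ref{cluster} and \ref{mixed}.

\begin{proposition}\label{core}
Let $1\le B\le N$, $1/B\le a\le2B$ and $|J|\le T\le1$. Let $u_1,u_2,u_3$ be step waves on $J$ with $\nn{u_j}\le1$, $\lambda_j\le2N$, $|\xi_j|\le2B$ and $|\xi_1|\le2a$.

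\noindent{\rm i)} We always have
\begin{equation}\label{P1}
|\T|\lesssim N^\e\,\Gamma(aB)\big(T^{1/2}(aB)^{-1/2}+Ta^{1/2}\big).
\end{equation}

\noindent{\rm ii)} If $|\xi_1|\ge a$ and $|\xi_2|,|\xi_3|\ge B/2$, then
\begin{align}
|\T|&\lesssim N^\e\,\Gamma(aB)\,T^{1/2}(aB)^{-1/2},\label{P2}\\
|\T|&\lesssim G\,T^{1/2}(aB)^{-1/2}\qquad\text{provided }T\ge1/N.\label{P3}
\end{align}

\noindent{\rm iii)} If $|\xi_2|,|\xi_3|\ge B/2$, $T\ge1/N$, and the speeds of two of the waves lie in sets at distance at least $N^2/2$, then
\begin{equation}\label{P4}
|\T|\lesssim G\,T^{1/2}N^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Set $V_0=aB/100$ in cases i) and ii), and $V_0=N^2/100$ in case iii).

\emph{Step 1: the decomposition.} For $V=2^nV_0$, $n\ge0$, partition $[0,\infty)$ into the intervals $[kV,(k+1)V)$. Call a triple $(I_1,I_2,I_3)$ of such intervals \emph{close} if $I_2$ and $I_3$ are both equal or adjacent to $I_1$. Call it \emph{separated} if it is not close but the triple of its parents is close. The close triples of scale $V_0$ and the separated triples of all scales $V\ge V_0$ form a partition of $[0,\infty)^3$.

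Accordingly, $\T$ is a sum of blocks, in which $u_j$ is replaced by $U_j=\mathbf 1_{I_j}(v)u_j$. In a block of scale $V$, all speeds lie in one interval of length $6V$. Nonzero separated blocks have $V\le16N^2$, so they occur at $O(N^\e)$ scales. At a given scale, each interval belongs to a bounded number of triples. By orthogonality and the Cauchy--Schwarz inequality, the products
$$
p=\nn{U_1}\nn{U_2}\nn{U_3}
$$
therefore have a bounded sum over the blocks of one scale.

\emph{Step 2: integration over $M$.} Consider a block of scale $V$ in case i) or ii), so that $|\xi_1|\lesssim V/B$. Split $U_2$ and $U_3$ according to a partition of the $\xi$ axis into intervals of length $V/B$. Since $\xi_1+\xi_2+\xi_3=0$, each piece of $U_2$ interacts with a bounded number of pieces of $U_3$, and conversely. To bound the block by a multiple of $p$, we may thus assume that $U_2$ and $U_3$ are single pieces.

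On such a piece $\xi^2$ varies by $O(V)$, hence so does $\lambda^2=v-3\xi^2$. Lemma \ref{cluster} gives, for every $(t,x)$,
\begin{equation}\label{pt1}
\int_M|U_1U_2U_3|\lesssim\Gamma(V)\,|U_1|_M|U_2|_M|U_3|_M .
\end{equation}
In all cases, and without this splitting, we also have
\begin{equation}\label{pt2}
\int_M|U_1U_2U_3|\le|U_1|_M|U_i|_M\|U_j\|_{L^\infty(M)},\qquad\{i,j\}=\{2,3\}.
\end{equation}
Both inequalities remain true when some factors are replaced by their parts $\flat$ or $\sharp$.

\emph{Step 3: separated blocks.} In a separated block, $I_1$ is at distance at least $V$ from $I_i$ for some $i\in\{2,3\}$. We apply \eqref{bil} to $U_1$ and $U_i$, and put the remaining factor in $L^2_{t,x}$. By \eqref{pt1} and \eqref{triv}, the block is $O(\Gamma(V)V^{-1/2}T^{1/2}p)$. Since $\Gamma(V)V^{-1/2}$ decreases with $V$, in cases i) and ii) the separated blocks contribute in total
\begin{equation}\label{far1}
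O\big(N^\e\,\Gamma(V_0)V_0^{-1/2}T^{1/2}\big).
\end{equation}
If $|\xi_2|,|\xi_3|\ge B/2$ and $T\ge1/N$, we may use \eqref{pt2} and Lemma \ref{mixed} instead. The sum over the scales is then geometric, and the total is
\begin{equation}\label{far2}
O\big(G\,V_0^{-1/2}T^{1/2}\big).
\end{equation}
In case iii) all close blocks vanish, so \eqref{P4} is proved.

\emph{Step 4: close blocks.} Bernstein's inequality in $x$ gives
$$
\sup_x|U_1|_M(t,x)\lesssim a^{1/2}\|U_1(t)\|,
$$
and likewise for $U_1^\flat$ and $U_1^\sharp$. By \eqref{pt1} and \eqref{triv}, a close block is $O(\Gamma(V_0)a^{1/2}Tp)$. With \eqref{far1}, this proves \eqref{P1}.

In case ii), identity \eqref{res} shows that on a close block
$$
|\omega_1+\omega_2+\omega_3|\ge\tfrac32aB^2-8BV_0\ge aB^2 .
$$
Take $\Lambda=aB^2/4$. The integral of $U_1^\flat U_2^\flat U_3^\flat$ over $\R\times\Sigma$ then vanishes, and the block equals
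$$
\int_{\R\times\Sigma}U_1^\sharp U_2U_3+U_1^\flat U_2^\sharp U_3+U_1^\flat U_2^\flat U_3^\sharp .
$$
We integrate over $M$ by \eqref{pt1}, and then use H\"older's inequality in $(t,x)$. In the first term we put the three factors in $L^2_tL^\infty_x$, $L^2_{t,x}$ and $L^\infty_tL^2_x$. In the other two we put them in $L^\infty_{t,x}$, $L^2_{t,x}$ and $L^2_{t,x}$. By \eqref{triv} and \eqref{mod}, each term is bounded by a multiple of
$$
\Gamma(V_0)\,a^{1/2}\Lambda^{-1/2}T^{1/2}p=2\,\Gamma(V_0)B^{-1}T^{1/2}p .
$$
The factor $T^{1/2}$ comes from $U_2$, $U_3$ and $U_2^\flat$ respectively. If $T\ge1/N$, we may instead use \eqref{pt2} and apply Lemma \ref{mixed} to that factor. This replaces $\Gamma(V_0)$ by $G$. Since $B^{-1}\lesssim(aB)^{-1/2}$, these two bounds, combined with \eqref{far1} and \eqref{far2}, prove \eqref{P2} and \eqref{P3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
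We number the waves so that $A=A_1\le A_2\le A_3=B$. We may assume $A_2\ge B/2$. If $B\ge4$, this implies $|\xi_2|,|\xi_3|\ge B/2$.

\emph{Proof of \eqref{T1}.} The speeds of the wave of frequency $K$ are at most $12K^2$, and those of the wave of frequency $N$ are at least $N^2-1$. For $K\le N/8$ these sets are at distance at least $N^2/2$. We apply \eqref{bern} on $M$ to the wave of frequency $K$, then \eqref{bil} to these two waves, and \eqref{triv} to the third one.

\emph{Proof of \eqref{T2}.} We show the more precise bound
\begin{equation}\label{star}
|\T|\lesssim N^\e T^{1/2}\big(1+N^{1/3}B^{-1}+N^{1/3}B^{-1/4}T^{1/4}\big).
\end{equation}
If $B\le2$ or $TB^3\le1$, it follows from \eqref{P1} with $a=B$. Otherwise set $a_0=(BT)^{-1/2}$, which lies in $[1/B,B]$. Then
$$
Ta_0^{1/2}=T^{1/2}(a_0B)^{-1/2},\qquad
\Gamma(a_0B)(a_0B)^{-1/2}=1+N^{1/3}B^{-1/4}T^{1/4}.
$$
Split $u_1$ into the piece $|\xi_1|\le a_0$ and $O(N^\e)$ pieces $a<|\xi_1|\le2a$, where $a=2^ka_0\le2B$ and $k\ge0$. We apply \eqref{P1} with $a=a_0$ to the first piece, and \eqref{P2} to the others. Since $\Gamma(V)V^{-1/2}$ is decreasing, we obtain \eqref{star}. As $B\le N$, estimate \eqref{T2} follows.

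\emph{Proof of \eqref{T3}.} Observe that
\begin{equation}\label{G}
B\ge N^{15/16}\quad\Longrightarrow\quad G\le N^{15/16}.
\end{equation}
Suppose first that $K>N/8$. We must show that $(AB)^{1/2}|\T|\lesssim N^{15/16+\e}T^{1/2}$. If $A\le2$, then \eqref{star} gives the better bound $N^{7/12+\e}T^{1/2}$. If $A\ge4$, then \eqref{P2} and \eqref{P3} with $a=A$ give
$$
(AB)^{1/2}|\T|\lesssim N^\e T^{1/2}\min\big(N^{1/3}+B,\ G\big),
$$
which suffices by \eqref{G}.

Suppose now that $K\le N/8$. If $B\le4N^{15/16}$, then \eqref{T1} gives $B|\T|\lesssim KN^{-1/16+\e}T^{1/2}$. If $B>4N^{15/16}$, then \eqref{P4} and \eqref{G} give $B|\T|\lesssim BN^{-1/16}T^{1/2}$. Since $A\le B$, this proves \eqref{T3}.
\end{proof}

\end{document}
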